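\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsthm}
\theoremstyle{plain}\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}\newtheorem{Example}[Theorem]{Example}
\numberwithin{equation}{section}

\def\CA{\mathcal{A}} \def\CC{\mathcal{C}} \def\CF{\mathcal{F}} \def\CS{\mathcal{S}}
\def\fa{\mathfrak{a}} \def\fc{\mathfrak{c}} \def\fr{\mathfrak{r}} \def\fw{\mathfrak{w}}
\def\Fp{\mathbb{F}_p} \def\Z{\mathbb{Z}}
\def\Aut{\mathrm{Aut}} \def\Br{\mathrm{Br}} \def\Der{\mathrm{Der}} \def\End{\mathrm{End}}
\def\H{\mathrm{H}} \def\HH{\mathrm{HH}} \def\Hom{\mathrm{Hom}} \def\Out{\mathrm{Out}}
\def\Tr{\mathrm{Tr}} \def\tr{\mathrm{tr}} \def\ad{\mathrm{ad}} \def\foc{\mathrm{foc}}
\def\tD{\tilde D}

\title[The Lie algebra $\HH^1(B)$ and fusion]{The fusion system of a block determines
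the Lie algebra $\HH^1(B)$ up to a nilpotent ideal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $B$ be a block of a finite group algebra in odd characteristic, with defect group
$P$ and fusion system $\CF$. We construct a Lie algebra homomorphism from $\HH^1(B)$ to
the Jacobson--Witt algebra of $P/\Phi(P)$ whose kernel is nilpotent and whose image is
given by an explicit formula in $\CF$. This yields a necessary and sufficient local
condition for the solvability of $\HH^1(B)$, valid for all blocks.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $p$ is an odd prime and $k$ is an algebraically closed field of
characteristic $p$. Let $B$ be a block of a finite group algebra $kG$, with defect group
$P$, fusion system $\CF$ on $P$, and inertial quotient $E=\Out_\CF(P)$. The Lie algebra
$\HH^1(B)$ is a global invariant of $B$, preserved by stable equivalences of Morita type
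\cite[Theorem 10.7]{KLZ}. We determine how much of it can be read off from $\CF$: the
answer is all of it, apart from a nilpotent ideal.

Linckelmann and Wang began a systematic comparison of the two structures, with
solvability as the test question. They show in \cite{LW25} that if $P$ is abelian and
$E\neq 1$ acts freely on $P\setminus\{1\}$, then $\HH^1(B)$ is solvable exactly when
the $\Fp E$-module $P/\Phi(P)$ is multiplicity free. They show in \cite{LW26} that if
$P$ is normal in $G$, then $\HH^1(B)$ is solvable exactly when $\HH^1(kP)^E$ is. For
$B=kP$, Antrobus \cite{An} characterises solvability by a directed graph defined through
transfer maps. In each of these situations $B$ can be replaced by a twisted group algebra
of $P\rtimes E$. No such model exists for a general block, and by Example
\ref{steinberg-example} the pair $(P,E)$ does not decide the question.

Set $V=P/\Phi(P)$, and write $\bar x$ for the image in $V$ of $x\in P$. A class in
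$\HH^1(kP)$, represented by a derivation $\eta$, is determined by the coefficients
$f_\eta(x,v)$ of $x$ in $\eta(v)v^{-1}$, where $x$, $v$ run over the commuting pairs in
$P$. Let $\HH^1(\CF)$ be the space of those classes which satisfy
$$f_\eta(\varphi(x),\varphi(v))=f_\eta(x,v)\qquad\text{for all }
\varphi\in\Hom_\CF(\langle x,v\rangle,P).$$
By the extension axiom, the maps $\eta\mapsto f_\eta(u,-)$ induce an isomorphism
\begin{equation}\label{HHF}
\HH^1(\CF)\cong\bigoplus_u\ \Hom\bigl(C_P(u)/\foc(C_\CF(u)),k\bigr),
\end{equation}
where $u$ runs over fully centralised representatives of the $\CF$-classes of elements
of $P$, and $\foc$ denotes the focal subgroup. Each derivation $\eta$ on $kP$ induces a
derivation $\pi(\eta)$ on $kV$. As in \cite[Section 3]{An}, it is given by
\begin{equation}\label{pi-formula}
\pi(\eta)=\sum_x\ \bar x\,\partial_{\chi_x},\qquad \chi_x=\tr_{C_P(x)}^P(f_\eta(x,-)).
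\end{equation}
Here $x$ runs over representatives of the conjugacy classes of $P$, $\tr$ is the
transfer on $\H^1(-,k)$, and $\partial_\chi(\bar v)=\chi(v)\bar v$. We define
$$\fw(\CF)=\pi(\HH^1(\CF))\subseteq\Der(kV).$$
This space can be computed from $\CF$ by linear algebra over $\Fp$.

\begin{Theorem}\label{main-thm}
Let $B$ be a block with defect group $P$ and fusion system $\CF$. There is a Lie algebra
homomorphism $\theta:\HH^1(B)\to\Der(kV)$ with the following properties.
\begin{itemize}
\item[{\rm (i)}] The image of $\theta$ is $\fw(\CF)$.
\item[{\rm (ii)}] If $D\in\HH^1(B)$ and $\theta(D)$ is a nilpotent derivation, then
$D^{p^n}=0$ for some $n$. In particular, the kernel of $\theta$ is a nilpotent ideal.
\end{itemize}
\end{Theorem}

Thus the quotient of $\HH^1(B)$ by its solvable radical depends only on $\CF$, and
$\fw(\CF)$ modulo its radical is an invariant of the algebra $B$. The solvability
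question has the following answer.

\begin{Theorem}\label{solvable-thm}
The Lie algebra $\HH^1(B)$ is solvable if and only if $\fw(\CF)$ is solvable. Each of the
following conditions is sufficient for this.
\begin{itemize}
\item[{\rm (i)}] The Lie algebra $\HH^1(kP)^E$ is solvable; for instance, $\HH^1(kP)$ is
solvable.
\item[{\rm (ii)}] We have $\foc(\CF)=P$, and the $\Fp E$-module $P/\Phi(P)$ is
multiplicity free.
\end{itemize}
If $\CF=N_\CF(P)$, then condition {\rm (i)} is also necessary.
\end{Theorem}

For odd $p$, this removes the hypothesis that $P$ is normal from the sufficient
conditions in \cite[Theorems 1.4, 1.5 and 1.6(i)]{LW26}. We also obtain a bound for tori,
which is attained for $B=kP$.

\begin{Theorem}\label{torus-thm}
The dimension of a torus in the restricted Lie algebra $\HH^1(B)$ is at most the minimal
number of generators of $P$.
\end{Theorem}

The map $\theta$ is constructed in Section \ref{theta-section}, where we prove Theorem
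\ref{main-thm} (i). Part (ii) is proved by induction on $|G|$. The Brauer homomorphisms
of Section \ref{Brauer-section} reduce it to a statement about a central $p$-subgroup $N$
of $G$. The obstacle is then that a derivation on $kG$ need not descend to $k[G/N]$. We
overcome this in Section \ref{central-section}, using a Galois symmetry of the action of
$\HH^1(kG)$ on $Z(kG)$ from Section \ref{power-section}. The three theorems are proved in
Section \ref{proof-section}. The classification of finite simple groups is not used. The
hypothesis that $p$ is odd is needed at several points, and we make no claim for $p=2$.

\section{Background material}\label{background-section}

For $a\in kG$ and $x\in G$, let $a_x$ be the coefficient of $x$ in $a$, and set
$s(a)=a_1$. We write $x_p$ for the $p$-part of $x$, and $\hat x$ for its class sum. Groups
act on $kG$ by conjugation. The image of $a$ in $\HH_0(kG)=kG/[kG,kG]$ is denoted $[a]$.
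Taking $p$-th powers is a well-defined additive map on $\HH_0(kG)$. The restricted Lie
algebra $\HH^1(kG)$ acts on $\HH_0(kG)$ and on $Z(kG)$. We use the same letter for a
derivation and its class, and we call a class $D$ \emph{$p$-nilpotent} if $D^{p^n}=0$ for
some $n$.

A derivation $D$ on $kG$ corresponds to the $1$-cocycle $\tD(g)=D(g)g^{-1}$, and this
identifies $\HH^1(kG)$ with $\H^1(G,kG)$. For commuting $x$, $g\in G$ put
$f_D(x,g)=\tD(g)_x$. By the centraliser decomposition, $D\mapsto f_D$ identifies
$\HH^1(kG)$ with the space of $G$-invariant functions on commuting pairs which are
additive in $g\in C_G(x)$. We say that $D$ is \emph{supported on} a set $X$ if
$f_D(x,-)=0$ for $x\notin X$. For a $p$-element $y$, we denote by $D^{(y)}$ the component
of $D$ supported on the $p$-section of $y$, that is, on the $x$ with $x_p$ conjugate to
$y$. We set
$$\Delta(D)=\sum_{x\in G}f_D(x,x)\,x\ \in Z(kG).$$
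Up to sign, this is the BV operator of \cite{Tr} in the form computed in \cite{BKL}; see
\cite{ABR} for its use in block theory. For a $2$-cocycle $\beta$ with values in $k$ and
commuting elements $x$, $g$, put $\beta(x\wedge g)=\beta(x,g)-\beta(g,x)$. This depends
only on the class of $\beta$, and is alternating and biadditive on abelian subgroups. The
next Lemma is the BV identity in low degrees.

\begin{Lemma}\label{BV-lemma}
Let $D$, $D_1$, $D_2$ be derivations on $kG$.
\begin{itemize}
\item[{\rm (i)}] For $c\in Z(kG)$ we have $D(c)=\Delta(cD)-c\Delta(D)$.
\item[{\rm (ii)}] Let $x$, $g\in G$ commute, and let $\beta$ be the $2$-cocycle on
$C_G(x)$ given by the coefficient of $x$ in $\tD_1\cup\tD_2$. Then
$$f_{[D_1,D_2]}(x,g)=f_{\Delta(D_2)D_1}(x,g)-f_{\Delta(D_1)D_2}(x,g)+\beta(x_p\wedge g).$$
\end{itemize}
\end{Lemma}

\begin{proof}
For $g\in G$ we have $s(D(g))=f_D(g^{-1},g)=-s(\Delta(D)g)$. Hence
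$s(D(a))=-s(\Delta(D)a)$ for all $a\in kG$. Applying $s$ to $D(ca)=D(c)a+cD(a)$ gives (i).
Put $w=g^{-1}x^{-1}$. By the Leibniz rule,
$$s(D_1(D_2(g))w)=-s(\Delta(D_1)D_2(g)w)-s(D_1(w)D_2(g)).$$
Subtract the same formula with $D_1$, $D_2$ exchanged. This gives (ii), since
$$s(D_1(g)D_2(w))-s(D_1(w)D_2(g))=\beta(g\wedge w)=\beta(x_p\wedge g).\qedhere$$
\end{proof}

For a $p$-subgroup $Q$ of $G$, we write $\Br_Q$ for the linear projection
$kG\to kC_G(Q)$. If $a\in(kG)^Q$, then $a-\Br_Q(a)$ is a sum of relative traces from
proper subgroups of $Q$. So every $Q$-invariant linear map on $kG$ takes the same value on
$a$ and on $\Br_Q(a)$. Part (i) of the following Lemma is a computation familiar from
transfer theory; cf.~\cite{Yo}.

\begin{Lemma}\label{transfer-lemma}
Let $U$ be a finite $p$-group and $A$ an elementary abelian normal subgroup of $U$.
\begin{itemize}
\item[{\rm (i)}] If $W\leq U$ does not contain $A$, then $\tr_W^U$ is zero on $\H^1(W,k)$.
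\item[{\rm (ii)}] If $U\leq G$ and $\lambda$ is a $U$-invariant linear map from $kG$ to a
vector space, then $\lambda(\tD(u))=\lambda(\Br_A(\tD(u)))$ for all $u\in U$ and all
derivations $D$ on $kG$.
\end{itemize}
\end{Lemma}

\begin{proof}
There is a subgroup $A_1\leq A$, normal in $U$, with $|WA_1:W|=p$. By transitivity we may
assume that $U=WA_1$. Let $a\in A_1\setminus W$ and $\phi\in\Hom(W,k)$. Then
$\tr(\phi)(a)=\phi(a^p)=0$. For $w\in W$ we have $a^lwa^{-l}=c^lw$, where
$c=awa^{-1}w^{-1}\in A\cap W$. So $\tr(\phi)(w)=p\phi(w)+\binom p2\phi(c)=0$. This proves
(i). By Shapiro's Lemma, the difference of the two sides in (ii) is a sum of transfers from
subgroups $C_U(y)$ with $y\notin C_G(A)$, so (ii) follows.
\end{proof}

We use repeatedly that a $p'$-automorphism of a finite $p$-group $R$ is trivial if it acts
trivially on $R/S$ and on $\Omega_1(S)$ for some invariant normal subgroup $S$
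\cite[Theorems 5.3.2, 5.3.10]{Gor}. We also use Alperin's theorem that
$\Omega_1(C_R(A))=A$ if $A$ is maximal among the elementary abelian normal subgroups of $R$
\cite[Satz III.12.1]{Hu}. Let $\CA(R)$ be the subgroup generated by all elementary abelian
normal subgroups of $R$.

\begin{Lemma}\label{radical-lemma}
If $Q$ is centric and radical in a saturated fusion system $\CC$ on $R$, then
$C_R(\CA(Q))\leq Q$.
\end{Lemma}

\begin{proof}
Let $A$ be a maximal elementary abelian normal subgroup of $Q$. A $p'$-automorphism of $Q$
centralising $A$ acts trivially on $Q/C_Q(A)$ and on $\Omega_1(C_Q(A))$, so it is trivial.
Thus the centraliser of $\CA(Q)$ in $\Aut_\CC(Q)$ is a normal $p$-subgroup, and hence
consists of inner automorphisms. As $Q$ is centric, it follows that $Q$ is
self-normalising in the $p$-group $QC_R(\CA(Q))$. So it is equal to this group.
\end{proof}

\begin{Lemma}\label{pi-lemma}
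The map $\pi:\HH^1(kP)\to\Der(kV)$ is a homomorphism of restricted Lie algebras. A class
$\eta$ is $p$-nilpotent if and only if $\pi(\eta)$ is nilpotent.
\end{Lemma}

\begin{proof}
Derivations preserve the kernel of $kP\to kV$, and this kernel is contained in $J(kP)^2$;
see \cite[Lemma 4.5]{LW26}. A derivation with image in $J(kP)^2$ is nilpotent.
\end{proof}

\begin{Lemma}\label{idempotent-lemma}
Let $j\in kG$ be an idempotent commuting with a $p$-element $x$. Then $[xj]$ is a linear
combination of classes $[y]$ with $y_p=x$. In particular, $s(xj)=0$ if $x\neq 1$.
\end{Lemma}

\begin{proof}
We have $[xj]=[xj']$, where $j'=\Br_{\langle x\rangle}(j)$. Since $j'=(j')^{p^n}$ for all
$n$, this idempotent is congruent to a linear combination of $p'$-elements modulo
$[kC_G(x),kC_G(x)]$. Now multiply by the central element $x$ of $C_G(x)$.
\end{proof}

Our references for blocks and fusion systems are \cite{AKO}, \cite{LiII}, \cite{Th}. Let
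$b$ be the identity element of $B$, so that $\HH^1(B)=b\HH^1(kG)$. Fix a maximal
$B$-Brauer pair $(P,e_P)$ defining $\CF$, and for $Q\leq P$ let $(Q,e_Q)\leq(P,e_P)$. Call
an idempotent $i\in B^P$ \emph{admissible} if $s(i)\neq 0$ and
$\Br_Q(i)\in kC_G(Q)e_Q$ for all $Q\leq P$. We need the following standard facts.
\begin{itemize}
\item A source idempotent $i$ with $\Br_P(i)e_P\neq0$ is admissible. The algebra $iBi$ has
a $P\times P$-stable basis whose stabilisers are graphs of morphisms in $\CF$, and
$\dim(iBi)/|P|$ is prime to $p$ \cite[Sections 6.4, 6.15, 8.7]{LiII}.
\item If $Q$ is fully centralised, then $e_Q$ has defect group $C_P(Q)$ and fusion system
$C_\CF(Q)$. If $e_Q$ is nilpotent and $Q\leq R\leq P$, then $e_R$ is nilpotent. A nilpotent
block has a unique simple module.
\item A source algebra of a nilpotent block with defect group $P$ is isomorphic to
$\End_k(L)\otimes kP$, with $P$ acting diagonally, for a $kP$-module $L$ of dimension prime
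to $p$ \cite{Pu}.
\item If $X$ is a $p$-subgroup of $G$, then every primitive idempotent of $B^X$ has the
form $\Tr_Y^X(j)$, where $j$ is a primitive idempotent of $B^Y$ with $\Br_Y(j)\neq0$ and
$j\cdot{}^xj=0$ for $x\in X\setminus Y$ \cite[Section 23]{Th}.
\end{itemize}

\section{Brauer homomorphisms on $\HH^1(kG)$}\label{Brauer-section}

Let $A$ be an elementary abelian $p$-subgroup of $G$, set $C=C_G(A)$, and let
$C\leq H\leq N_G(A)$. For a derivation $D$ on $kG$, let $D_A$ be the derivation on $kH$ with
cocycle $\Br_A\circ\tD|_H$. It preserves $kCh$ for every $h\in H$. Its class is supported on
$C$, and $f_{D_A}(x,g)=f_D(x,g)$ for $x\in C$ and $g\in C_H(x)$.

\begin{Proposition}\label{Brauer-prop}
The map $D\mapsto D_A$ induces a Lie algebra homomorphism $\HH^1(kG)\to\HH^1(kH)$. For
$c\in Z(kG)$ we have $(cD)_A=\Br_A(c)D_A$ in $\HH^1(kH)$, and
$\Br_A(D(c))=D_A(\Br_A(c))$.
\end{Proposition}

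\begin{proof}
Fix $x\in C$ and a $p$-element $g\in C_H(x)$. Put $z=x_p$ and $U=\langle z,g\rangle A$. This
is a $p$-group centralising $x$, in which $A$ is normal. Applying Lemma
\ref{transfer-lemma} (ii) to the map $a\mapsto(ca)_x$ gives $(cD)_A=\Br_A(c)D_A$. Clearly
$\Delta(D_A)=\Br_A(\Delta(D))$, so the formula for $D(c)$ follows from Lemma \ref{BV-lemma}
(i).

By Lemma \ref{BV-lemma} (ii), it remains to show that $\beta(z\wedge g)=0$, where $\beta$ is
the coefficient of $x$ in the cup product of the components of $\tD_1|_U$ and $\tD_2|_U$ in
$k[G\setminus C]$. By Shapiro's Lemma and the projection formula (cf.~\cite{SW}), the class
of $\beta$ is a sum of classes $\tr_W^U(\phi\cup\phi')$, where $W=C_U(y)$ for some
$y\notin C$ and $\phi$, $\phi'\in\Hom(W,k)$. In particular $A\not\leq W$.

Put $W'=W\langle z\rangle$, $m=|W':W|$, and $\gamma=\tr_W^{W'}(\phi\cup\phi')$. As $z$ is
central in $U$, the operator $\gamma\mapsto\gamma(z\wedge-)$ is contraction along the
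homomorphism $\Z\times W'\to W'$, $(n,w)\mapsto z^nw$, and it commutes with $\tr_{W'}^U$. If
$A\not\leq W'$, then we are done by Lemma \ref{transfer-lemma} (i).

Suppose that $A\leq W'$. We show that the homomorphism $\gamma(z\wedge-)$ is zero. It
vanishes at $z$. For $w\in W$, pull back along the map $\Z^2\to W'$ given by $z$ and $w$. The
set $W'/W$ becomes $\Z^2/(m\Z\times\Z)$, so the Mackey formula yields
$$\gamma(z\wedge w)=\phi(z^m)\phi'(w)-\phi(w)\phi'(z^m).$$
Choose $a\in A\setminus W$ and write $a=w_0z^l$ with $w_0\in W$. Then $z^{lp}=w_0^{-p}$, so
$m$ divides $lp$ but not $l$. Thus $lp/m$ is an integer prime to $p$, and it follows that
$\phi(z^m)=\phi'(z^m)=0$.
\end{proof}

If $A=\langle z\rangle$ has order $p$ and $H=C_G(z)$, we write $D_z$ and $\Br_z$ for $D_A$
and $\Br_A$.

\begin{Proposition}\label{restricted-prop}
We have $(D^p)_z=(D_z)^p$ in $\HH^1(kC_G(z))$.
\end{Proposition}

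\begin{proof}
Let $\sigma$ be conjugation by $z$. Then $M=k[G\setminus C]$ is a free
$k\langle z\rangle$-module; put $M_l=(\sigma-1)^lM$. After changing $D$ by an inner
derivation, we may assume that $c=\tD(z)$ lies in $kC$. For $g\in C$ we have
$(\sigma-1)\tD(g)={}^gc-c$. The left side is in $M$ and the right side is in $kC$, so both
vanish. Thus $D(a)\in D_z(a)+M_{p-1}$ for $a\in kC$. Moreover,
$D\sigma=\sigma D+\ad(c)\sigma$, and $\ad(c)$ commutes with $\sigma$ and preserves $M$. Hence
$$D(\sigma-1)^l=(\sigma-1)^lD+l\,\ad(c)\,\sigma(\sigma-1)^{l-1},$$
and so $D(M_l)\subseteq M_{l-1}$ for $l\geq1$. By induction, $D^l(a)\in D_z^l(a)+M_{p-l}$ for
$a\in kC$ and $1\leq l\leq p$. The case $l=p$ is the result.
\end{proof}

\section{Power maps on $\HH^1(kG)$}\label{power-section}

Let $r$ be an integer prime to $|G|$, and let $\Psi$ be the linear map on $kG$ sending
$x\in G$ to $x^r$. The class multiplication constants of a finite group are integers given by
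Frobenius' character formula. Applying a Galois automorphism to that formula shows that
$x\mapsto x^r$ induces a ring automorphism of $Z(\Z X)$ for every subgroup $X$ of $G$. In
particular, $\Psi$ restricts to an automorphism of $Z(kG)$. We define $\Psi$ on $\HH^1(kG)$
by $f_{\Psi(D)}(x^r,g)=f_D(x,g)$.

\begin{Proposition}\label{Galois-prop}
For $c\in Z(kG)$ and $D\in\HH^1(kG)$ we have $\Psi(D)(\Psi(c))=r\,\Psi(D(c))$.
\end{Proposition}

\begin{proof}
By definition $\Delta(\Psi(D))=r\Psi(\Delta(D))$. By Lemma \ref{BV-lemma} (i), it suffices to
prove that $\Psi(cD)=\Psi(c)\Psi(D)$, and we may assume that $c$ is the sum of a conjugacy
class $Y$. Let $g$ be a $p$-element commuting with $y\in G$. If $x$ lies in a
$\langle g\rangle$-orbit of length $m$, then the coefficients of $\tD(g)$ on this orbit add up
to $\tD(g^m)_x=f_D(x,g^m)$. Put $C_l=C_G(g^{p^l})$ for $l\geq 0$, and $C_{-1}=\emptyset$. It
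follows that
$$f_{cD}(y,g)=\sum_{l\geq0}\ \sum_K\ \frac{n_l(K)-n_{l-1}(K)}{p^l}\ f_D(x_K,g^{p^l}).$$
Here $K$ runs over the conjugacy classes of $C_l$, $x_K\in K$, and $n_t(K)$ is the number of
$x\in K\cap C_t$ with $yx^{-1}\in Y$. For $t\geq0$, the integer $n_t(K)$ is the coefficient of
$y$ in the product of the sums of $Y\cap C_t$ and of $K\cap C_t$, which lie in $Z(\Z C_t)$. So
it is unchanged when $y$, $Y$, $K$ are replaced by their $r$-th powers. The result follows.
\end{proof}

\section{The map $\theta$ and its image}\label{theta-section}

Let $i$ be an admissible idempotent. The map
$a\mapsto s(i)^{-1}\sum_{x\in P}s(ax^{-1}i)\,x$ from $kG$ to $kP$ commutes with the action of
$P$. Together with restriction to $P$, it induces a linear map
$\delta:\HH^1(kG)\to\HH^1(kP)$, with
$$f_{\delta(D)}(x,v)=s(\tD(v)x^{-1}i)/s(i).$$
Note that $\delta(D)=\delta(bD)$. We define $\theta=\pi\circ\delta$. From now on, $A$ denotes a
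fixed maximal elementary abelian normal subgroup of $P$.

The map $\delta$ may depend on $i$, but the values that matter do not. For $X\leq P$ and
$x\in Z(X)$, call $(X,x)$ \emph{good} if the block $e_{\CA(X)\langle x\rangle}$ is nilpotent.
This notion is invariant under $\CF$-isomorphisms.

\begin{Lemma}\label{canonical-lemma}
Let $(X,x)$ be good, and let $j$ be a primitive idempotent of $B^X$ with $\Br_X(j)e_X\neq0$.
Then $s(j)\neq0$, and
$$f_{\delta(D)}(x,v)=s(\tD(v)x^{-1}j)/s(j)\qquad\text{for all }v\in X.$$
In particular, this value does not depend on $i$, and it is equal to
$f_{\delta(D)}(\varphi(x),\varphi(v))$ for all $\varphi\in\Hom_\CF(X,P)$.
\end{Lemma}

\begin{proof}
If $c\in B^Y$ for a subgroup $Y$, then $c\tD(v)-\tD(v)c={}^vD(c)-D(c)$ for $v\in Y$. So $c\tD$
and $\tD c$ are cohomologous on $Y$. It follows that the homomorphism
$v\mapsto s(\tD(v)x^{-1}j)$ on $X$ is unchanged if $j$ is conjugated by a unit of $B^X$.

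We argue by induction on $|X|$. Decompose $i$ into orthogonal primitive idempotents of $B^X$.
As $e_X$ is nilpotent, those not killed by $\Br_X$ are all conjugate to $j$. Let $m$ be their
number. Each remaining one has the form $\Tr_Y^X(j')$ as in Section \ref{background-section},
with $Y<X$ and $0\neq\Br_Y(j')\in kC_G(Y)e_Y$. Thus $s(i)=m\,s(j)$. The contribution of
$\Tr_Y^X(j')$ to $v\mapsto s(\tD(v)x^{-1}i)$ is $\tr_Y^X(\phi)$, where
$\phi(v)=s(\tD(v)x^{-1}j')$ for $v\in Y$. We show that it is zero.

If $\CA(X)\not\leq Y$, this follows from Lemma \ref{transfer-lemma} (i). If $x\notin Y$, then
$j'x^{-1}j'=0$, and so $\phi(v)=s(j'\tD(v)x^{-1}j')=s(\tD(v)j'x^{-1}j')=0$. Otherwise
$\CA(X)\leq\CA(Y)$ and $(Y,x)$ is good. By induction, $\phi$ is then the restriction to $Y$ of a
multiple of $f_{\delta(D)}(x,-)$, which is defined on $X$. So its transfer vanishes. This proves
the formula. For the last statement, conjugate $j$ by an element of $G$ which induces $\varphi$
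and sends $e_X$ to $e_{\varphi(X)}$.
\end{proof}

\begin{Lemma}\label{good-lemma}
\begin{itemize}
\item[{\rm (i)}] If $x\in C_P(A)$, then $(C_P(x),x)$ is good.
\item[{\rm (ii)}] If $u\in P$ is fully centralised and $Q$ is centric and radical in
$C_\CF(u)$, then $(Q,u)$ is good.
\end{itemize}
\end{Lemma}

\begin{proof}
If $K$ is fully centralised and $\Omega_1(C_P(K))\leq K$, then every $p'$-automorphism in
$C_\CF(K)$ fixes all elements of order $p$, and so $e_K$ is nilpotent. This applies to $K=A$,
which proves (i). In (ii) we work in the block $e_{\langle u\rangle}$, with defect group
$R=C_P(u)$. Put $K=\CA(Q)\langle u\rangle$. Since $Q$ normalises $K$, we may replace $Q$ by a
$C_\CF(u)$-conjugate and assume that $K$ is fully normalised in $C_\CF(u)$. Lemma
\ref{radical-lemma} gives $C_R(K)\leq Q$. By Alperin's theorem $\Omega_1(C_R(K))\leq\CA(Q)$, so
$e_K$ is nilpotent.
\end{proof}

The next Lemma evaluates a transfer map in Hochschild cohomology, in the sense of \cite{Li99},
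on a permutation bimodule.

\begin{Lemma}\label{biset-lemma}
Let $W$ be a $p$-subgroup of $G$, $e\in(kG)^W$ an idempotent, and $\eta$ a derivation on $kW$.
Let $D\in\H^1(G,kG)$ be the transfer of the cocycle $w\mapsto\tilde\eta(w)e$. Let $x$, $v$ be
commuting $p$-elements, $j$ an idempotent of $kG$ commuting with both, and $\Omega$ a basis of
$M=jkGe$ permuted by $\langle x,v\rangle$ on the left and by $W$ on the right. Then
$$s(\tD(v)x^{-1}j)=\sum_\omega f_\eta(x_\omega,v_\omega).$$
Here $\omega\in\Omega$ runs over representatives of the $\langle v\rangle$-orbits on the fixed
points of $x$ in $\Omega/W$. If $m$ is the length of the orbit of $\omega W$, then $x_\omega$,
$v_\omega\in W$ are defined by $x\omega=\omega x_\omega$ and $v^m\omega=\omega v_\omega$.
\end{Lemma}

\begin{proof}
For an endomorphism $h$ of a free right $kW$-module of finite rank, let $T(h)$ be the result of
applying $s$ to the trace of a matrix of $h$. Then $T(hh')=T(h'h)$. A \emph{connection} on such a
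module is a linear map $\nabla$ with $\nabla(ma)=\nabla(m)a+m\eta(a)$ for $a\in kW$.

Let $\nabla_0$ be the connection on $kG$ vanishing on a left transversal of $W$. For $g\in G$ and
$t$ in the transversal, write $gt'=tw_t$ with $t'$ in the transversal and $w_t\in W$. Then
$\tD(g)=\sum_t t\tilde\eta(w_t)et^{-1}$, and $[\nabla_0,g]g^{-1}$ sends $t$ to
$t\tilde\eta(w_t)$. Let $\epsilon$ be the projection $a\mapsto jae$ of $kG$ onto $M$. Comparing
these two formulas gives
$$s(\tD(v)x^{-1}j)=T([\nabla_0,v]v^{-1}x^{-1}\epsilon)=T([\nabla,v]v^{-1}x^{-1}),$$
where the last trace is taken on $M$ and $\nabla=\epsilon\nabla_0\epsilon$. Two connections on $M$
differ by an endomorphism $h$, and $T([h,v]v^{-1}x^{-1})=0$ because $x$ and $v$ commute. So we may
use any connection on $M$. Take the one vanishing on the $kW$-basis of elements $v^l\omega$, where
$\omega$ runs over representatives of all $\langle v\rangle$-orbits on $\Omega/W$ and
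$0\leq l<m$. Then $[\nabla,v]v^{-1}$ sends $\omega$ to $\omega\tilde\eta(v_\omega)$ and kills the
other basis elements. The formula follows.
\end{proof}

\begin{Corollary}\label{section-cor}
Let $x$, $v$, $j$ be as in Lemma \ref{biset-lemma}. If $D$ is supported on a $p$-section not
containing $x$, then $s(\tD(v)x^{-1}j)=0$.
\end{Corollary}

\begin{proof}
We may assume that $D$ is supported on the conjugacy class of an element $y=y_py'$. Let $W$ be a
Sylow $p$-subgroup of $C_G(y)$. Then $D$ is the transfer of a cocycle $w\mapsto\phi(w)y_py'$ with
$\phi\in\Hom(W,k)$. The $p'$-element $y'$ is a linear combination of idempotents
$e\in k\langle y'\rangle$. So Lemma \ref{biset-lemma} applies, with $\eta$ supported on $y_p$. As
$jkGe$ is a direct summand of $kG$, it has a stable basis, and each $x_\omega$ is $G$-conjugate to
$x$. Hence $x_\omega\neq y_p$.
\end{proof}

\begin{Proposition}\label{image-prop}
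The map $\theta$ does not depend on the admissible idempotent $i$, and
$\theta(\HH^1(B))=\fw(\CF)$.
\end{Proposition}

\begin{proof}
By Lemma \ref{transfer-lemma} (i), only the elements $x\in C_P(A)$ contribute to the formula
\eqref{pi-formula} for $\pi(\delta(D))$. So the first statement follows from Lemmas
\ref{canonical-lemma} and \ref{good-lemma} (i).

Let $u$ be fully centralised. By Lemmas \ref{canonical-lemma} and \ref{good-lemma} (ii) and
Alperin's fusion theorem, $f_{\delta(D)}(u,-)$ vanishes on $\foc(C_\CF(u))$. Thus there is
$\eta\in\HH^1(\CF)$ with $f_\eta(u,-)=f_{\delta(D)}(u,-)$ for the representatives $u$ in
\eqref{HHF}. For $x\in C_P(A)$, choose $\varphi\in\Hom_\CF(C_P(x),P)$ sending $x$ to its
representative $u$. Lemma \ref{canonical-lemma} gives
$f_{\delta(D)}(x,v)=f_{\delta(D)}(u,\varphi(v))=f_\eta(x,v)$. Hence
$\theta(D)=\pi(\eta)\in\fw(\CF)$.

Conversely, let $\eta\in\HH^1(\CF)$, and take for $i$ a source idempotent. Apply Lemma
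\ref{biset-lemma} with $W=P$, $e=j=i$, and a $P\times P$-stable basis $\Omega$ of $iBi$. The
resulting class $D$ lies in $\HH^1(B)$. Each map $x\mapsto x_\omega$, $v^m\mapsto v_\omega$ is a
morphism in $\CF$, so $f_\eta(x_\omega,v_\omega)=m f_\eta(x,v)$. Therefore
$$s(i)f_{\delta(D)}(x,v)=|(\Omega/P)^x|\,f_\eta(x,v)=|\Omega/P|\,f_\eta(x,v).$$
As $|\Omega/P|$ is prime to $p$, the class $\delta(D)$ is a non-zero scalar multiple of $\eta$.
\end{proof}

From now on $i$ is a source idempotent. We set
$$C=C_G(A),\qquad H=CP,\qquad e=e_A,\qquad j=\Br_A(i).$$

\begin{Lemma}\label{nilpotent-lemma}
The idempotent $e$ is a nilpotent block of $kH$ with defect group $P$, and $j$ is a source
idempotent of $kHe$.
\end{Lemma}

\begin{proof}
The block $e$ of $kC$ is $P$-stable and $H/C$ is a $p$-group, so $e$ is a block of $kH$. We have
$\Br_P(j)=\Br_P(i)\neq0$. If $R\geq P$ is a $p$-subgroup of $H$ with $\Br_R(e)\neq0$, then
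$\Br_R(b)\neq0$. So $P$ is a defect group of $e$. The homomorphism $\Br_A:(kG)^P\to(kC)^P$ is
surjective, so $j$ is primitive in $(kC)^P$. As $A$ is normal in $H$, the kernel of $\Br_A$ on
$(kH)^P$ is nilpotent, and so $j$ is primitive in $(kH)^P$. Finally, a $p'$-element of $H$
normalising a subgroup $Q$ of $P$ lies in $C$. It therefore centralises $Q/C_Q(A)$ and
$\Omega_1(C_Q(A))\leq A$, and hence it centralises $Q$.
\end{proof}

Thus $jkHj\cong\End_k(L)\otimes kP$, and $uj$ corresponds to $u_L\otimes u$, where $u_L$ is the
action of $u\in P$ on $L$. This Morita equivalence gives an isomorphism of restricted Lie algebras
$\HH^1(kHe)\cong\HH^1(kP)$. Let $\eta_D\in\HH^1(kP)$ be the class corresponding to $eD_A$.
Explicitly, $eD_A$ has a representative which kills $j$ and restricts to $1\otimes\eta_D$ on
$jkHj$. For this representative we have
\begin{equation}\label{eta-formula}
\tD_A(v)j=1\otimes\tilde\eta_D(v)\qquad(v\in P).
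\end{equation}

\begin{Proposition}\label{hom-prop}
We have $f_{\eta_D}(x,v)=s(\tD_A(v)x^{-1}j)/s(j)$ and $\theta(D)=\pi(\eta_D)$. In particular,
$\theta$ is a homomorphism of Lie algebras.
\end{Proposition}

\begin{proof}
The restriction of $s$ to $jkHj$ vanishes on commutators. So it has the form
$h\otimes a\mapsto\mathrm{trace}(h)\,t(a)$ for a linear form $t$ on $kP$. The trace of $x_L$ is
$\dim(L)\neq0$ for all $x\in P$. By Lemma \ref{idempotent-lemma}, $t(x)=0$ for $x\neq1$. Now
\eqref{eta-formula} gives $s(\tD_A(v)x^{-1}j)=s(j)\,\tilde\eta_D(v)_x$ for all $x$, $v\in P$. This
proves the first formula.

The cocycle of $\theta(D)$ is the image of $\tD|_P$ under the $P$-invariant map
$$a\mapsto s(i)^{-1}\sum_{x\in P}s(ax^{-1}i)\,\bar x.$$
By Lemma \ref{transfer-lemma} (ii), we may replace $\tD$ by $\tD_A$. For $a\in kC$, the map
$a'\mapsto\sum_xs(ax^{-1}a')\bar x$ is $A$-invariant, so we may also replace $i$ by $j$. The
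invariance under $P$ then allows us to pass to the representative in \eqref{eta-formula}. Thus
$\theta(D)=\pi(\eta_D)$. The last statement follows from Proposition \ref{Brauer-prop}.
\end{proof}

\section{A cocycle with values in $\HH_0(kG)$}\label{kappa-section}

We have not shown that $\theta$ commutes with $p$-th powers. The following invariant serves as a
substitute. For $D\in\HH^1(kG)$, define a group homomorphism
$$\kappa(D):P\to\HH_0(kG),\qquad u\mapsto[\tD(u)i].$$

\begin{Proposition}\label{kappa-prop}
\begin{itemize}
\item[{\rm (i)}] The kernel of $\kappa$ is a restricted Lie subalgebra of $\HH^1(kG)$.
\item[{\rm (ii)}] If $\kappa(D)=0$, then $\kappa(D^{(y)})=0$ for every $p$-element $y$.
\item[{\rm (iii)}] If $\theta(D)$ is nilpotent, then $\kappa(D^{p^n})=0$ for all large $n$.
\item[{\rm (iv)}] If $\kappa(D)=0$ and $D_z=0$ for some $1\neq z\in A$, then $\theta(D)$ is
nilpotent.
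\end{itemize}
\end{Proposition}

\begin{proof}
(i) Choose representatives which kill $i$, and put $d=\tD(u)i\in iBi$. On $iBi$, the operator
$a\mapsto D(au)u^{-1}$ is $D+R_d$, where $R_d$ is right multiplication by $d$, and we have
$[D,R_a]=R_{D(a)}$. Apply Jacobson's formula \cite[Chapter V, \S7]{Ja} for $(D+R_d)^p$ to the
element $i$. The Lie words involving $R_d$ at least twice contribute sums of commutators. Hence
\begin{equation}\label{kappa-formula}
\kappa(D^p)(u)=\kappa(D)(u)^p+D^{p-1}(\kappa(D)(u)).
\end{equation}
Similarly, $\kappa([D_1,D_2])(u)=D_1(\kappa(D_2)(u))-D_2(\kappa(D_1)(u))$. This proves (i).

(ii) As in the proof of Proposition \ref{hom-prop}, we have
\begin{equation}\label{kappa-local}
\kappa(D)(u)=[\tD_A(u)j].
\end{equation}
For $x\in P$, the elements $1\otimes x$ and $x_L\otimes x=xj$ of $jkHj$ are congruent modulo
commutators. So \eqref{eta-formula} gives
$$\kappa(D)(u)=\sum_x\tr_{C_P(x)}^P(f_{\eta_D}(x,-))(u)\,[xj],$$
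where $x$ runs over representatives of the classes of $P$. Suppose that $D$ is supported on the
$p$-section of $y$. By Proposition \ref{hom-prop} and Corollary \ref{section-cor}, applied to $H$,
only $G$-conjugates $x$ of $y$ contribute. By Lemma \ref{idempotent-lemma}, $\kappa(D)$ then has
values in the span of the classes in the $p$-section of $y$. Statement (ii) follows.

(iii) Define $\kappa_H$ for $H$ and $j$ as $\kappa$ was defined for $G$ and $i$, and let
$\iota:\HH_0(kH)\to\HH_0(kG)$ be the natural map. For $y\in C$, the map $a\mapsto[ay]$ is invariant
under the abelian group $\langle y\rangle A$. Lemma \ref{transfer-lemma} (ii), applied to its Sylow
$p$-subgroup, gives $[D(y)]=[D_A(y)]$ in $\HH_0(kG)$. Thus $\iota\circ D_A=D\circ\iota$ on the image
of $kC$ in $\HH_0(kH)$. This image is stable under $D_A$ and under $p$-th powers, and it contains the
values of $\kappa_H(D_A)$. Starting from \eqref{kappa-local}, and using \eqref{kappa-formula} for both
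groups, we obtain by induction that
$$\kappa(D^{p^n})=\iota\circ\kappa_H((D_A)^{p^n})\qquad(n\geq0).$$
If $\theta(D)=\pi(\eta_D)$ is nilpotent, then $\eta_D$, and hence $eD_A$, is $p$-nilpotent. This
proves (iii).

(iv) Since $f_D(x,g)=0$ for commuting $x$, $g\in C$, we may choose the representative $D$ so that
$D_A$ kills $kC$. Then $c=\tD_A(u)$ lies in $Z(kC)$ for $u\in P$, and $(D_A)^n(u)=c^nu$. Write
$ce=\lambda e+c'$ with $\lambda\in k$ and $c'\in Z(kCe)$ nilpotent. Let $t$ be the trace function of the
module $Bi\otimes_{kP}k$. Then $t(j)=t(i)=\dim(iBi)/|P|\neq0$. By \eqref{kappa-local} we have
$0=t(cj)=\lambda t(j)$, so $\lambda=0$. Thus $eD_A$ is a nilpotent derivation, and so $\theta(D)$ is
nilpotent.
\end{proof}

\section{Descent along a central subgroup}\label{central-section}

Let $N=\{z\in Z(G)\mid z^p=1\}$. Then $N\leq A$. Put $J=J(kN)$ and $\bar G=G/N$. In this section a bar
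denotes the image in $k\bar G$. Let $\CS$ be the set of all $D\in\HH^1(kG)$ such that $\kappa(D)=0$ and
$D_z=0$ for every non-central element $z$ of order $p$ in $G$. By Propositions \ref{Brauer-prop},
\ref{restricted-prop} and \ref{kappa-prop}, this is a restricted Lie subalgebra, and it is closed under
$D\mapsto D^{(y)}$.

\begin{Proposition}\label{central-prop}
Suppose that $1\neq N\neq A$, and that Theorem \ref{main-thm} {\rm (ii)} holds for the blocks of
$k\bar G$. Then $bD$ is $p$-nilpotent for every $D\in\CS$.
\end{Proposition}

The proof occupies this section, and we keep these hypotheses throughout it. By Proposition
\ref{kappa-prop} (iv), $\theta(D)$ is nilpotent for all $D\in\CS$.

Let $\fc$ be the intersection of the kernels of the maps $\Br_z$ on $Z(kG)$, where $z$ runs over the
non-central elements of order $p$. It is spanned by the class sums $\hat x$ such that $x$ commutes with no
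such $z$. By Proposition \ref{Brauer-prop}, it is an ideal stable under $\HH^1(kG)$. Since
$\Br_z(b)\neq0$ for $z\in A\setminus N$, the ideal $\fa=\fc b$ of the local ring $Z(B)$ is proper, hence
nilpotent.

Call $x\in G$ \emph{reduced} if $\Omega_1(\langle x_p\rangle)\leq N$. The elements of $\fc$ are supported
on reduced elements. If $D\in\CS$, then $f_D(x,g)=0$ whenever $x$ and $g$ commute with a common
non-central element of order $p$. Hence $D$ is supported on reduced elements, and $D(zb)\in\fa$ for
$z\in N$. We write $D(N)$ for the span of the elements $D(zb)$.

For $m\geq1$, let $\Psi_m$ be the map $\Psi$ of Section \ref{power-section} for an integer $r$ with
$$r\equiv1+p^m \bmod |G|_p,\qquad r\equiv1\bmod|G|_{p'}.$$
It is $kN$-linear and preserves $\fc$. It fixes $b$, because $b$ is supported on $p'$-elements. The map
$\Psi_{m+1}$ is a power of $\Psi_m^p$. By Proposition \ref{Galois-prop}, we have
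$\Psi_mD\Psi_m^{-1}=\Psi_m(D)$ as operators on $Z(kG)$. We set
\begin{gather*}
G_m=\{x\in G\mid x_p^{p^m}=1\},\qquad \fa_m=\{c\in\fa\mid\Psi_m(c)=c\},\qquad\fr_m=\fa_m\cap JB,\\
\CS_m=\{D\in\CS\mid D\text{ commutes with }\Psi_m\text{ on }Z(B)\}.
\end{gather*}
Then $\CS_m$ is a restricted Lie subalgebra, and $\CS_m=\CS$ for large $m$. For $D\in\CS_m$ we have
$D(\fa_m)\subseteq\fa_m$ and $D(N)\subseteq\fa_m$.

\begin{Lemma}\label{support-lemma}
Let $c\in\fc$ and $u\in N$ satisfy $\Psi_m(c)=uc$. If $y\in G$ and $y_p^{p^m}\neq u$, then the part of $c$
supported on $yN$ lies in $J^2y$. In particular, $\bar c$ is supported on those $\bar y$ for which
$y_p^{p^m}=u$.
\end{Lemma}

\begin{proof}
We may assume that $y$ is reduced. The coefficients of $c$ are invariant under the permutation
$T(x)=x^ru^{-1}$ of $G$, which commutes with multiplication by $N$. If $y_p^{p^m}\in N$, then $T(y)=yv$ with
$v=y_p^{p^m}u^{-1}\neq1$. Otherwise $y_p$ has order $p^n$ with $n\geq m+2$. In that case
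$T^{p^{n-m-1}}(y)=yv$, where $v=y_p^{p^{n-1}}\in N\setminus\{1\}$. In both cases the part of $c$ on $yN$ is
fixed by multiplication by $v$. So it lies in $(v-1)^{p-1}kNy\subseteq J^2y$.
\end{proof}

\begin{Lemma}\label{rm-lemma}
The space $\bar\fa_m$ is spanned by the images of the elements $b\hat x$ with $\hat x\in\fc$ and $x\in G_m$.
Moreover, $\fr_m\subseteq J\fa_m+J^2B$.
\end{Lemma}

\begin{proof}
Let $c\in\fa_m$. By Lemma \ref{support-lemma}, the part of $c$ outside $G_m$ lies in $J^2kG$. If $x$ is
conjugate to $xv$ for some $1\neq v\in N$, then $\hat x$ is fixed by $v$, so it also lies in $J^2kG$. Hence
$$c\in\sum_xa_x\hat x+J^2kG,$$
where $a_x\in kN$, and the $\hat x\in\fc$ are class sums in $G_m$ lying in distinct regular $N$-orbits. Their
images are distinct class sums of $\bar G$. So if $\bar c=0$, then all $a_x$ lie in $J$. Since $c=bc$ and
$b\hat x\in\fa_m$, both statements follow.
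\end{proof}

Derivations map $J^2B$ into $JB$. So Lemma \ref{rm-lemma} implies that
\begin{equation}\label{rm-formula}
D(\fr_m)\subseteq D(N)\fa_m+\fr_m\qquad(D\in\CS_m).
\end{equation}
In particular, $\CS_m$ acts on
$$M_m=\fa_m/(\fa_m^2+\fr_m)=\bar\fa_m/\bar\fa_m^2.$$
We denote this representation by $\rho_m$.

\begin{Lemma}\label{descent-lemma}
If $D\in\CS_m$ and $\rho_m(D)$ is nilpotent, then $bD$ is $p$-nilpotent.
\end{Lemma}

\begin{proof}
Replacing $D$ by some $D^{p^n}$, we may assume that $\rho_m(D)=0$ and that $D$ is diagonalisable on $Z(B)$. On
$Z(B)$ it is then a linear combination of its powers $D^l$ with $l\geq2$. Hence $D(N)\subseteq D(\fa_m)$ and
$D(\fa_m)=D^2(\fa_m)$.

We have $D(\fa_m)\subseteq\fa_m^l+\fr_m$ for $l=2$. Suppose that this holds for some $l\geq2$. Then
$D(N)\subseteq\fa_m^l+\fr_m$. By \eqref{rm-formula} and the Leibniz rule, $D$ maps $\fr_m$ and $\fa_m^l$ into
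$\fa_m^{l+1}+\fr_m$. So $D(\fa_m)=D^2(\fa_m)\subseteq\fa_m^{l+1}+\fr_m$. As $\fa_m$ is nilpotent, we conclude
that
$$D(N)\subseteq D(\fa_m)\subseteq\fr_m\subseteq JB.$$
Thus $bD$ induces a derivation $\bar D$ on $\bar B=B/JB$, which is a block of $k\bar G$ with defect group $P/N$.

The idempotent $\bar i$ is admissible for $\bar B$. Indeed, its coefficient at $1$ is $s(i)$, by Lemma
\ref{idempotent-lemma}. For $N\leq Q\leq P$, the element $\Br_{Q/N}(\bar i)$ is the image of $\Br_Q(i)$. The
group $C_G(Q)/N$ is normal of $p$-power index in $C_{\bar G}(Q/N)$, so this image lies in the unique block
covering $\bar e_Q$. These blocks form a family of Brauer pairs under a maximal one, since $\bar i$ has a source
idempotent as a summand. Computing with $\bar i$, we see that the natural map $kV\to k[P/N\Phi(P)]$ intertwines
$\theta(D)$ and $\theta(\bar D)$. Hence $\theta(\bar D)$ is nilpotent. By hypothesis, $\bar D$ is $p$-nilpotent.

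Inner derivations on $\bar B$ lift to $B$. So some $(bD)^{p^n}$ has a representative $D'$ with
$D'(B)\subseteq JB$, and $D'$ still maps $Nb$ and $\fa_m$ into $\fr_m$. Consider the nilpotent ideal
$I=JB+\fa_mB$. By Lemma \ref{rm-lemma} we have $\fr_m\subseteq I^2$. Thus $D'(B)\subseteq I$ and
$D'(I)\subseteq I^2$, and so $D'$ is nilpotent.
\end{proof}

\begin{Lemma}\label{low-lemma}
Let $D\in\CS_m$, and let $D'$ be the component of $D$ supported on $G_m$. Then $D'\in\CS_m$ and
$\rho_m(D)=\rho_m(D')$.
\end{Lemma}

\begin{proof}
The class $D'$ lies in $\CS$ and is fixed by $\Psi_m$. Let $c\in\fa_m$. By Lemma \ref{support-lemma}, the image of
$(D-D')(c)\in\fa_m$ is supported on $G_m/N$. On the other hand, $D-D'$ is a sum of components $D^{(y)}$, where $y$
is reduced of order $p^{n+1}$ for some $n\geq m$. Put $v=y^{p^n}\in N\setminus\{1\}$. Then
$\Psi_n(D^{(y)})=vD^{(y)}$ and $\Psi_n(c)=c$, so $\Psi_n(D^{(y)}(c))=vD^{(y)}(c)$. By Lemma \ref{support-lemma}, the
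image of $D^{(y)}(c)$ is supported outside $G_m/N$. Hence the image of $(D-D')(c)$ is zero.
\end{proof}

\begin{proof}[Proof of Proposition \ref{central-prop}]
We prove by induction on $m$ that $bD$ is $p$-nilpotent for all $D\in\CS_m$. By Lemma \ref{descent-lemma}, it
suffices to show that $\rho_m(\CS_m)$ consists of nilpotent operators.

Let $m=1$. We show that $\rho_1=0$. A reduced element of $G_1$ has its $p$-part in $N$. By Lemmas \ref{rm-lemma} and
\ref{low-lemma}, it is therefore enough to show that $w=X(b\hat x)$ has image $\bar w=0$, where $X$ is supported on
$p'$-elements and $\hat x\in\fc$ is the class sum of a $p'$-element. Since $w\in\fa_1$, its image is supported on the
images of $p'$-elements $y$. Take $r\equiv-1\bmod|G|_p$ and $r\equiv1\bmod|G|_{p'}$. The corresponding map $\Psi$
fixes $X$ and $b\hat x$, so Proposition \ref{Galois-prop} gives $\Psi(w)=-w$. Thus $w_{zy}=-w_{z^{-1}y}$ for $z\in N$,
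and hence $\sum_{z\in N}w_{zy}=0$, as required.

Let $m\geq2$, and write $\Psi=\Psi_{m-1}$. For a reduced element $y\in G_m$, put $\deg(y)=y_p^{p^{m-1}}\in N$. This
depends only on $yN$, and $\Psi$ acts on $kNy$ as multiplication by $\deg(y)$. For $u\in N$ set
$$\fa_{m,u}=\{c\in\fa\mid\Psi(c)=uc\},\qquad\CS_{m,u}=\{D\in\CS\mid\Psi(D)=uD,\ D(u)=0\}.$$
These are subspaces of $\fa_m$ and $\CS_m$, respectively. By Lemma \ref{rm-lemma}, the spaces $\bar\fa_{m,u}$ span
$\bar\fa_m$. By Lemma \ref{support-lemma}, $\bar\fa_{m,u}$ is supported on elements of degree $u$. Since
$\fa_{m,u}\fa_{m,u'}\subseteq\fa_{m,uu'}$, the algebra $\bar\fa_m$ and the space $M_m$ are graded by $N$.

Let $D\in\CS$, and let $y\in G_m$ be a reduced $p$-element of degree $u$. Then $\Psi(D^{(y)})=uD^{(y)}$. Also
$D^{(y)}(u)=0$, because $f_D(x,u)=p^{m-1}f_D(x,x_p)=0$ for all $x$ in the $p$-section of $y$. So
$D^{(y)}\in\CS_{m,u}$, and Lemma \ref{low-lemma} yields
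\begin{equation}\label{graded-formula}
\rho_m(\CS_m)=\sum_{u\in N}\rho_m(\CS_{m,u}).
\end{equation}

Let $X\in\CS_{m,u}$. We claim that $\rho_m(X)$ is homogeneous of degree $u$. Let $c\in\fa_{m,u'}$ and $w=X(c)$. Then
$$\Psi(w)=uX(u'c)=uu'w+uX(u')c,\qquad\Psi(X(u')c)=uu'X(u')c.$$
Hence $(\Psi-uu')^2w=0$. Let $y\in G_m$ be reduced with $v=\deg(y)(uu')^{-1}\neq1$. Then $(v-1)^2$ kills the part of $w$
on $yN$, so this part lies in $(v-1)^{p-2}kNy\subseteq Jy$. As $w\in\fa_m$, it follows that $\bar w$ is supported in
degree $uu'$. This proves the claim.

Next, $\rho_m(X)$ is nilpotent. Indeed, on $Z(B)$ we have $\Psi X\Psi^{-1}=uX$, and $X$ commutes with multiplication by
$u$. So $\Psi X^p\Psi^{-1}=u^pX^p=X^p$, which means that $X^p\in\CS_{m-1}$. By induction, $bX^p$ is $p$-nilpotent.

By the claim and \eqref{graded-formula}, the spaces $\rho_m(\CS_{m,u})$ are the homogeneous components of the Lie algebra
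$\rho_m(\CS_m)$. Their union is therefore a set of nilpotent operators closed under commutators. By Jacobson's theorem on
weakly closed sets \cite[Chapter II, \S2]{Ja}, it generates a nilpotent associative algebra. This algebra contains
$\rho_m(\CS_m)$, which completes the induction.
\end{proof}

\section{Proofs of Theorems \ref{main-thm}, \ref{solvable-thm} and \ref{torus-thm}}\label{proof-section}

\begin{proof}[Proof of Theorem \ref{main-thm}]
By Propositions \ref{image-prop} and \ref{hom-prop}, the map $\theta$ is a Lie algebra homomorphism with image $\fw(\CF)$.
We prove the first statement of (ii) by induction on $|G|$; the second then follows from Engel's theorem. Let
$D\in\HH^1(B)$ be such that $\theta(D)$ is nilpotent. Let $N$ and $\CS$ be as in Section \ref{central-section}.

If $A=N$, then $H=G$, and $D\mapsto\eta_D$ is an isomorphism of restricted Lie algebras $\HH^1(B)\cong\HH^1(kP)$. The result
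then follows from Proposition \ref{hom-prop} and Lemma \ref{pi-lemma}. So assume that $A\neq N$.

Let $z$ be a non-central element of order $p$ in $G$. We claim that $D_z$ is $p$-nilpotent. Since $D_z=\Br_z(b)D_z$, it
suffices to consider $e'D_z$ for the $B$-Brauer pairs $(\langle z\rangle,e')$. After conjugating, we may assume that $z\in P$
is fully centralised and $e'=e_{\langle z\rangle}$. The idempotent $\Br_z(i)$ is admissible for this block, whose defect group
is $R=C_P(z)$. Let $\delta'$ and $\theta'$ be the associated maps. For commuting $x$, $v\in R$, Lemma \ref{transfer-lemma} (ii),
applied to $\langle z\rangle\leq\langle x,v,z\rangle$, gives
$$s(\tD(v)x^{-1}i)=s(\tD_z(v)x^{-1}i)=s(\tD_z(v)x^{-1}\Br_z(i)).$$
Thus $\delta'(D_z)=\delta(D)_z$ in $\HH^1(kR)$. By Lemma \ref{pi-lemma}, the class $\delta(D)$ is $p$-nilpotent. By Proposition
\ref{restricted-prop} for the group $P$, so is $\delta(D)_z$. Hence $\theta'(D_z)$ is nilpotent. Since $C_G(z)<G$, the claim
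follows by induction.

The claim, together with Propositions \ref{restricted-prop} and \ref{kappa-prop} (iii), shows that $D^{p^n}\in\CS$ for large
$n$. Suppose that $N=1$. If $g\neq1$ is a $p$-element commuting with $x$, then $x$ and $g$ both commute with an element of
order $p$ in $\langle g\rangle$, and this element is not central. So $\CS=0$. If $N\neq1$, then $D^{p^n}$ is $p$-nilpotent by
Proposition \ref{central-prop} and the induction hypothesis.
\end{proof}

Let $\varepsilon$ denote the augmentation map of $kV$. For $\eta\in\HH^1(kP)$, we call the homomorphism
$v\mapsto\varepsilon(\pi(\eta)(\bar v))$ on $P$ the \emph{constant term} of $\eta$.

\begin{Lemma}\label{constant-lemma}
The constant term of any $\eta\in\HH^1(\CF)$ vanishes on $\foc(\CF)$.
\end{Lemma}

\begin{proof}
Let $Q$ be centric and radical in $\CF$. By the Mackey formula, the restriction of the constant term to $Q$ is the sum of the
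homomorphisms $\tr_{C_Q(x)}^Q(f_\eta(x,-))$, where $x$ runs over representatives of the $Q$-orbits on $P$. By Lemmas
\ref{radical-lemma} and \ref{transfer-lemma} (i), the terms with $x\notin Q$ vanish. The remaining sum is invariant under
$\Aut_\CF(Q)$. The result follows from Alperin's fusion theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{solvable-thm}]
The first statement is immediate from Theorem \ref{main-thm}. We have $\HH^1(\CF)\subseteq\HH^1(kP)^E$, with equality if
$\CF=N_\CF(P)$. Since $\pi$ has a nilpotent kernel, this proves both assertions concerning (i).

Assume (ii), and put $I=J(kV)$. By Lemma \ref{constant-lemma}, every element of $\fw(\CF)$ has image in $I$. It therefore acts
on $I/I^2\cong k\otimes_{\Fp}V$, and this action commutes with that of $E$. As $V$ is multiplicity free, the algebra
$\End_{kE}(I/I^2)\cong k\otimes_{\Fp}\End_{\Fp E}(V)$ is commutative. So $[\fw(\CF),\fw(\CF)]$ consists of derivations with image
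in $I^2$, and is nilpotent.
\end{proof}

\begin{proof}[Proof of Theorem \ref{torus-thm}]
Let $T$ be a torus in $\HH^1(B)$, and let $|V|=p^n$. The derivations $\theta(D)$ with $D\in T$ commute. Their semisimple parts are
thus commuting derivations on $kV$ which depend linearly on $D$. By Theorem \ref{main-thm} (ii), this linear map is injective.
Choose $n$ common eigenvectors whose images form a basis of $kV/(k+J(kV)^2)$. They generate the algebra $kV$, so each of these
derivations is determined by $n$ eigenvalues. Hence $\dim(T)\leq n$.
\end{proof}

\section{Examples}

\begin{Example}\label{steinberg-example}
The solvability of $\HH^1(B)$ cannot be read off from the Brauer correspondent of $B$. Let $p\geq5$, let $S$ be the Steinberg
module of $\mathrm{PSL}_2(p)$ over $\Fp$, and let $G=S\rtimes\mathrm{PSL}_2(p)$. Let $U\rtimes T$ be a Borel subgroup of
$\mathrm{PSL}_2(p)$. Then $kG$ is a single block, with defect group $P=S\rtimes U\cong C_p\wr C_p$ and inertial quotient $T$. We
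have $V=S/[S,U]\times U$. The group $T$ acts trivially on the first factor and non-trivially on the second. As $G$ is perfect,
Theorem \ref{solvable-thm} (ii) shows that $\HH^1(kG)$ is solvable.

Now let $x$ generate $S$ as a free $\Fp U$-module, and let $\chi\in\Hom(P,k)$ satisfy $\chi(x)=1$ and $\chi(U)=0$. Then
$C_P(x^l)=S$ for $0<l<p$, and $\chi$ is a transfer from $S$. By \eqref{pi-formula}, the derivations $\bar x^l\partial_\chi$ with
$0\leq l<p$ lie in the image of $\pi$. They are fixed by $T$ and span a simple Witt algebra. Hence $\HH^1(kP)^T$ is not solvable,
and neither is $\HH^1(kN_G(P))$.
\end{Example}

\begin{Example}
Suppose that $P$ has exponent $p$ and that $Z(P)\leq\Phi(P)$. If $W$ is a maximal subgroup of $P$ and $\phi\in\Hom(W,k)$, then
$\tr_W^P(\phi)(g)=\phi(g^p)=0$ for all $g\notin W$. So all transfers from proper subgroups vanish on $\H^1(-,k)$, and only central
elements contribute to \eqref{pi-formula}. By Lemma \ref{constant-lemma},
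$$\fw(\CF)=\{\partial_\chi\mid\chi\in\Hom(P/\foc(\CF),k)\}.$$
Thus for every block with defect group $P$, the Lie algebra $\HH^1(B)$ is an extension of this abelian Lie algebra by a nilpotent
ideal. If $\foc(\CF)=P$, then every element of $\HH^1(B)$ is $p$-nilpotent. This applies to the principal block of
$k\mathrm{SL}_3(p)$, and more generally to the principal block of any perfect group with an extraspecial Sylow $p$-subgroup of
exponent $p$.
\end{Example}

\begin{Example}
Let $P$ be any $p$-group for which the graph $\Gamma(P)$ of \cite{An} has no directed cycle. By \cite[Theorem 1.2]{An}, this is
equivalent to the solvability of $\HH^1(kP)$, and by \cite[Theorem 1.5]{LW26} it holds for all extraspecial groups. Theorem
\ref{solvable-thm} (i) shows that $\HH^1(B)$ is then solvable for every block $B$ of every finite group with defect group $P$.
\end{Example}

\end{document}
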